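\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{ass}{Assumption}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Ssp}{S_{\mathrm{sp}}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\QZ}{\QQ_p/\ZZ_p}
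\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{length}

\title{The $p$-adic Birch and Swinnerton-Dyer formula for elliptic curves in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a non-isotrivial elliptic curve over a global function field of characteristic $p$, and suppose that $p\geq 5$ or that $A$ is semistable. A finite set of ordinary places determines a $p$-adic $L$-function of $A$ in infinitely many variables. We prove the leading term formula of Mazur--Tate--Teitelbaum for this function, in arbitrary rank and in every direction, the order of the Tate--Shafarevich group being read as zero if that group is infinite. The $p$-adic Birch and Swinnerton-Dyer formula is therefore a consequence of the classical conjecture. We deduce the $p$-part of the refined formula of Mazur--Tate for layers supported on places of split multiplicative reduction.
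\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}
Let $A$ be an elliptic curve over a global function field $K$ of characteristic $p$. By work of Tate \cite{Tate} and Milne \cite{Milne}, completed and generalized by Kato--Trihan \cite{KT}, the Birch and Swinnerton-Dyer conjecture for $A$ is equivalent to the finiteness of $\Sha(A/K)$. Since $L(A,s)$ is a rational function of $p^{-s}$, this can be read as a statement about the constant $\ZZ_p$-extension of $K$.

The field $K$ has many other $\ZZ_p$-extensions, most of them wildly ramified. Mazur's theta elements \cite{Tan93} interpolate the twisted central values of $A$ along these extensions and give rise to a $p$-adic $L$-function, recently studied by Tan \cite{Tan26}. The conjecture of Mazur--Tate--Teitelbaum \cite{MTT} predicts its leading term in terms of a regulator of canonical $p$-adic heights; see \cite[\S3.5]{Tan26} for function fields. Mazur--Tate \cite{MT87} proposed a refinement at finite level.

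Tan \cite{Tan95} deduced a part of the refined conjectures from the classical one, and exceptional zero formulas were proved by Hauer--Longhi \cite{HL} and P\'al \cite{Pal}. Burns--Kakde--Kim \cite{BKK} established an equivariant Birch and Swinnerton-Dyer formula for a class of tamely ramified extensions, assuming finiteness of $\Sha$. The Iwasawa main conjecture for semistable curves was proved by Lai--Longhi--Tan--Trihan \cite{LLTT} over the constant $\ZZ_p$-extension, and by Tan--Trihan--Tsoi \cite{TTT} over ramified extensions under a hypothesis on $\mu$-invariants. To our knowledge, the leading term formula in arbitrary rank has remained open in the ramified directions.

\subsection{Results}

\paragraph{Aim of the article} We prove this formula as an exact equality, with no hypothesis on $\mu$-invariants. Throughout, $A/K$ is non-isotrivial and satisfies the following.
\begin{ass}[$\mathbf{T}$]
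Either $p\geq5$, or $A$ is semistable.
\end{ass}

\paragraph{The $p$-adic $L$-function} Let $S$ be a non-empty finite set of places where $A$ has good ordinary or multiplicative reduction, and let $\Ssp\subseteq S$ be the subset of split multiplicative places. Let $\Gamma_S$ be the Galois group of the maximal abelian pro-$p$ extension of $K$ unramified outside $S$. The $p$-adic $L$-function is an element $\Theta\in\ZZ_p[[\Gamma_S]][1/p]$ (Proposition \ref{prop:interpolation}). For a continuous homomorphism $\lambda:\Gamma_S\to\ZZ_p$, we write $L_p(\lambda,X)$ for its image under $\gamma\mapsto(1+X)^{\lambda(\gamma)}$.

\paragraph{The regulator and the leading term theorem} The extended Mordell--Weil group $A^\dagger(K)$ has rank
\[r=\operatorname{rank}A(K)+\#\Ssp.\]
Each $\lambda$ determines a canonical height pairing on it. We denote by $\Reg_S(\lambda)$ its discriminant, divided by the square of the order of the torsion subgroup (\S\ref{sec:heights}). Let $c_v$ be the Tamagawa numbers and $\alpha_v$ the unit root of Frobenius at $v\in S$, and put
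\[
\mathcal{E}_S=\prod_{v\in S\text{ good}}(1-\alpha_v^{-1})^2\prod_{v\in S\text{ non-split}}2 .
\]
Finally, let $\#^\ast\Sha$ be the order of $\Sha(A/K)$ if this group is finite, and $0$ otherwise.

\begin{introthm}[see Theorem \ref{thm:main}]
For every $\lambda$ we have
\[
L_p(\lambda,X)\equiv\mathcal{E}_S\cdot\#^\ast\Sha\cdot\prod_{v\notin\Ssp}c_v\cdot\Reg_S(\lambda)\cdot X^r\pmod{X^{r+1}}.
\]
\end{introthm}

We make no claim on the finiteness of $\Sha$ or on the non-vanishing of $\Reg_S(\lambda)$. Isotrivial curves, and curves with additive reduction in characteristic $2$ or $3$, are not treated.

The proof takes place over the $\ZZ_p^2$-extension generated by $\lambda$ and the constant direction, with respective variables $X$ and $Y$. We show that near the origin the $p$-adic $L$-function is the determinant of a presentation of a Selmer module. The linear terms of this presentation are heights, as in the work of Schneider \cite{Schneider} and Perrin-Riou \cite{PR} over number fields. This gives the formula up to a constant independent of the direction, and the constant is read off in the direction $Y$.

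Crystalline cohomology compares the analytic and algebraic sides on each line $X=\zeta-1$ with $\zeta\in\mu_{p^\infty}$; compare \cite{LLTT,TTT}. This is not enough: the quotient $(X-pY)/(X-p(1+p)Y)$ is a unit on every such line, but not at the origin. To exclude factors of this kind we need congruences between the lines. The crystalline complexes of a wild cover are not perfect over the group ring, so we measure their failure to be perfect in a singularity category. There they depend only on the completions at the ramified places, where the curve is ordinary, and can be replaced by complexes of rank one crystals on covers of the affine line.

\paragraph{Application to the refined conjecture} The element $\Theta$ is integral, so the theorem descends to finite layers.

\begin{introcor}[see Corollary \ref{cor:refined}]
Suppose that $S=\Ssp$ and that $A(K)[p]=0$. Let $G$ be a finite quotient of $\Gamma_S$ and $I\subset\ZZ_p[G]$ the augmentation ideal. The theta element $\theta_G$ belongs to $I^r$, and its class in $I^r/I^{r+1}$ is given by the refined formula of Mazur--Tate, with $\#^\ast\Sha$ for the order of $\Sha$.
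\end{introcor}

\subsection{Overview}
In \S\ref{sec:background} we fix normalizations, state the theorem and check it in the constant direction. In \S\ref{sec:selmer} we prove a control theorem for extended Selmer groups and relate them to heights. In \S\ref{sec:pencils} we attach a determinantal invariant to a pair of maps between complexes of Galois modules, and in \S\ref{sec:crystalline} we compute it for crystalline cohomology. The analytic and algebraic sides are compared in \S\ref{sec:comparison}, and the theorem is proved in \S\ref{sec:proof}. Finally, \S\ref{sec:refined} treats integrality and finite layers.

\section{Background, notations and statement of the leading term theorem}\label{sec:background}

Let $C$ be the smooth projective curve with function field $K$. Let $k=\FF_q$, $q=p^f$, be its field of constants and $k_\infty$ the $\ZZ_p$-extension of $k$. A place $v$ has residue field $k_v$ of order $q_v=p^{d_v}$ and a uniformizer $\varpi_v$. We define the degree of an id\`ele by $|x|=p^{-\deg x}$. The reciprocity map sends uniformizers to arithmetic Frobenius elements. We use it to regard characters of $\Gamma_S$ as id\`ele class characters, and $\deg$ as a homomorphism $\Gamma_S\to\ZZ_p$ with image $f\ZZ_p$. We fix embeddings of $\overline{\QQ}$ in $\mathbb{C}$ and $\overline{\QQ}_p$.

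\subsection{The $p$-adic $L$-function}
For a character $\chi$ of $\Gamma_S$ of finite order, the twisted $L$-function of $A$ is a polynomial $L(A,\chi;t)$ in $t=p^{1-s}$. Put $p_g=\deg_k\omega+g(C)-1$, where $\omega$ is the Hodge bundle. This is the geometric genus of the elliptic surface attached to $A$.

At a multiplicative place, $\alpha_v$ is $1$ or $-1$ according as the reduction is split or not. Choose additive characters $\psi_v$ of $K_v$ of conductor $\cO_v$. For $\xi=\chi\, t^{\deg}$ and $v\in S$, let $n_v=n_v(\chi)$ be the conductor exponent of $\chi$, put $z=\xi(\varpi_v)$, and define
\[
e_v(\xi)=\begin{cases}
(1-\alpha_v^{-1}z^{-1})(1-\alpha_v^{-1}z)&\text{if $n_v=0$ and $v$ is good,}\\
1-\alpha_v^{-1}z^{-1}&\text{if $n_v=0$ and $v$ is multiplicative,}\\
\alpha_v^{-n_v}\sum_{u\in(\cO_v/\varpi_v^{n_v})^\times}\psi_v(u\varpi_v^{-n_v})\,\xi(u\varpi_v^{-n_v})&\text{if }n_v>0.
\end{cases}
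\]
In the last case $e_v(\xi)$ is a non-zero constant times $t^{-d_vn_v}$.

\begin{prop}[Mazur, Tan \cite{Tan93,Tan26}]\label{prop:interpolation}
There is a unique $\Theta\in\ZZ_p[[\Gamma_S]][1/p]$ such that, for all $\chi$ of finite order and all $t\in\overline\QQ_p$ with $|t-1|<1$, the character $\xi=\chi\,t^{\deg}$ satisfies
\begin{equation}\label{eq:interpolation}
\xi(\Theta)=q^{p_g}\prod_{v\in S}e_v(\xi)\cdot L(A,\chi;t).
\end{equation}
\end{prop}

\begin{proof}
We recall the construction, in the form used by Spie\ss{} \cite{Spiess}, in order to fix the normalization. Let $\pi$ be the cuspidal representation of $\mathrm{PGL}_2$ attached to $A$, with each $\pi_v$ in its Kirillov model for $\psi_v$. For $v\notin S$ let $W_v$ be the normalized new vector. For $v\in S$ and $m_v\geq1$, put
\[
W_v(x)=\int_{x(1+\varpi_v^{m_v}\cO_v)}\psi_v(y)\alpha_v^{v(y)}\,dy ,\qquad \mathrm{vol}(\cO_v)=1.
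\]
This is $\alpha_v^{-m_v}$ times a translate of the fixed vector $\alpha_v^{v(x)}|x|1_{\cO_v}(x)$ of $\pi_v$.

The sums $\sum_{a\in K^\times}\prod_vW_v(ax_v)$ define finitely supported functions on the ray class groups of modulus $\sum m_vv$, compatible with pushforward. Their values lie in $\QQ_p$, because the sum is invariant under $a\mapsto ba$ for $b\in\FF_p^\times$. Up to the units $\prod\alpha_v^{-m_v}$ they are values of a single cusp form, which takes finitely many values. Hence they define an element of $\ZZ_p[[\Gamma_S]][1/p]$. Unfolding its Mellin transform gives the Euler factor at $v\notin S$, and $\int\xi\psi_v\alpha_v^{v(y)}dy$ at $v\in S$, which is $e_v(\xi)$ times the Euler factor. We multiply by $q^{p_g}$.
\end{proof}

Changing the $\psi_v$ multiplies $\Theta$ by an element of $\Gamma_S$, which does not affect leading terms.

\subsection{The extended height pairing}\label{sec:heights}
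We recall the construction of \cite{MT83,MTT,MT87}. For $v\in\Ssp$ fix a Tate uniformization, with period $\mathbf{q}_v$, and put $A_v^\dagger=\Gm$. For the other places put $A_v^\dagger=A$. If $F/K$ is finite and separable, $A^\dagger(F)$ is the group of points $P\in A(F)$ together with lifts $u_{P,w}\in F_w^\times$ at the places $w$ above $\Ssp$. We denote by $\widehat A$ the formal group of the N\'eron model at a given place.

Let $B\subseteq A^\dagger(K)$ be the subgroup, of finite index, of points that lie in the identity component at all $v\notin S$ and in $\widehat A(K_v)$ at all $v\in S\setminus\Ssp$. A point $Q\in B$ defines an extension $1\to\Gm\to G_Q\to A\to0$ over $K$. Let $E/K_v$ be a separable algebraic extension, unramified if $v\notin S$, and consider
\[
1\to E^\times\to G_Q(E)\times_{A(E)}A_v^\dagger(E)\to A_v^\dagger(E)\to0 .
\]
It has a canonical retraction $r_v$, functorial in $E$, in the following sense.
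\begin{itemize}
\item For $v\notin S$, $G_Q$ extends to an extension of the N\'eron model by $\Gm$. Its integral points form the kernel of a retraction $r_v$ with values in $E^\times/\cO_E^\times$.
\item For $v\in S\setminus\Ssp$, the induced extension of formal groups has a unique splitting over $\cO_v$. This gives a retraction $r_v$ onto $E^\times$, defined on the preimage of $\widehat A(E)$.
\item For $v\in\Ssp$, the lift $u_{Q,v}$ splits the pullback of $G_Q$ to $\Gm^{\mathrm{an}}$. This gives a retraction $r_v$ onto $E^\times$.
\end{itemize}
Let $P\in A^\dagger(K)$ lie in $\widehat A(K_v)$ for $v\in S\setminus\Ssp$, and let $\widetilde P\in G_Q(K)$ lift it. The height is
\[
\langle P,Q\rangle_\lambda=\sum_v\lambda_v\bigl(r_v(\widetilde P)\bigr).
\]
It extends to a $\QQ_p$-valued bilinear form on $A^\dagger(K)$, linear in $\lambda$, and an isogeny multiplies it by its degree. We choose the sign of $A\simeq A^\vee$ for which
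\begin{equation}\label{eq:degheight}
\langle P,Q\rangle_{\deg}=-\frac{\langle P,Q\rangle_{\mathrm{NT}}}{\log p}+\sum_{v\in\Ssp}d_v\frac{v(u_{P,v})\,v(u_{Q,v})}{v(\mathbf{q}_v)},
\end{equation}
where $\langle\ ,\ \rangle_{\mathrm{NT}}$ is the N\'eron--Tate pairing. With this sign, $\langle\mathbf{q}_v,Q\rangle_\lambda=\lambda_v(u_{Q,v})$. For independent points $P_1,\dots,P_r$ we put
\[
\Reg_S(\lambda)=\det\bigl(\langle P_i,P_j\rangle_\lambda\bigr)\big/\bigl[A^\dagger(K):\textstyle\sum\ZZ P_i\bigr]^2,
\]
and we define $\Reg_{\mathrm{NT}}$ from $A(K)$ in the same way.

\subsection{The leading term theorem}

\begin{thm}\label{thm:main}
Let $A/K$ be a non-isotrivial elliptic curve satisfying $\mathbf{T}$. For every continuous $\lambda:\Gamma_S\to\ZZ_p$,
\[
L_p(\lambda,X)\equiv\mathcal{E}_S\cdot\#^\ast\Sha\cdot\prod_{v\notin\Ssp}c_v\cdot\Reg_S(\lambda)\cdot X^r\pmod{X^{r+1}}.
\]
\end{thm}

The proof is completed in \S\ref{sec:proof}. One direction is classical.

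\begin{lem}\label{lem:constant}
We have $\Reg_S(\deg)\neq0$, and the theorem holds for $\lambda\in\QQ_p\cdot\deg$.
\end{lem}

\begin{proof}
By homogeneity we may take $\lambda=\deg$, so that $t=1+X$. Put $r_0=\operatorname{rank}A(K)$. The order of $L(A,s)$ at $1$ is at least $r_0$, with equality exactly when $\Sha$ is finite, in which case the Birch and Swinnerton-Dyer formula holds \cite{Tate,Milne,KT}. In all cases, therefore,
\[
q^{p_g}\lim_{s\to1}(s-1)^{-r_0}L(A,s)=\#^\ast\Sha\cdot\Reg_{\mathrm{NT}}\cdot\prod_vc_v .
\]
To first order, $X=-(s-1)\log p$ and $e_v=d_vX$ for $v\in\Ssp$. The other factors $e_v$ have product $\mathcal{E}_S$ at $X=0$. On the other hand, \eqref{eq:degheight} and $v(\mathbf{q}_v)=c_v$ give
\[
\Reg_S(\deg)=(-\log p)^{-r_0}\Reg_{\mathrm{NT}}\prod_{v\in\Ssp}d_vc_v .
\]
The claim now follows from \eqref{eq:interpolation}.
\end{proof}

\section{Extended Selmer groups}\label{sec:selmer}

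In this section, we construct the Iwasawa module to be compared with $\Theta$ and show that heights obstruct the lifting of points to it.

\subsection{Setting}\label{sec:setting}
Until the end of \S\ref{sec:comparison} we make two assumptions, which will be removed in \S\ref{sec:proof}:
\begin{itemize}
\item $A(K^{\mathrm{sep}})[p]=0$. Since $K_v/K$ is separable, $A(K_v^{\mathrm{sep}})[p]=0$ for all $v$ as well.
\item $(\lambda,\deg):\Gamma_S\to\ZZ_p\times f\ZZ_p$ is surjective.
\end{itemize}
Let $L/K$ be the extension cut out by $(\lambda,\deg)$ and $\Gamma$ its group. Let $\Gamma_v$ be the decomposition group at $v$, and choose a Frobenius element $\Fr_v\in\Gamma_v$. Let $K_n$ be the extension cut out by $\lambda\bmod p^n$, and $G_n=\Gal(K_n/K)$. Put
\[
\Lambda=\ZZ_p[[X,Y]],\qquad t=1+Y,\qquad\omega_n=(1+X)^{p^n}-1 .
\]
The map $\gamma\mapsto(1+X)^{\lambda(\gamma)}t^{\deg\gamma}$ makes $\Lambda$ finite and free over $\ZZ_p[[\Gamma]]$. We let $\Gamma$ act on Pontryagin duals by $(\gamma m)(s)=m(\gamma s)$. For an infinite extension $F/K$, we write $F_w$ for the union of the completions of its finite layers.

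Let $\bA=\varinjlim_FA^\dagger(F)$. This discrete Galois module has no $p$-torsion and satisfies $H^0(F,\bA)=A^\dagger(F)$. It is an extension of $A(K^{\mathrm{sep}})$ by the sum, over $v\in\Ssp$, of the modules coinduced from $\mathbf{q}_v^\ZZ$. By Shapiro's lemma and Hilbert's Theorem 90, $H^1(F,\bA)$ is the group of classes in $H^1(F,A)$ that vanish above $\Ssp$. There is an exact sequence
\[
0\to A^\dagger(F)\otimes\QZ\to H^0(F,\bA[1/p]/\bA)\to H^1(F,\bA)[p^\infty]\to0 .
\]

\begin{defi}
The extended Selmer group $\Sel^\dagger(F)$ is the preimage of $\Sha(A/F)[p^\infty]$ in $H^0(F,\bA[1/p]/\bA)$. For infinite $F$ we take the union over finite layers. We put
\[
M=\Sel^\dagger(L)^\vee\otimes_{\ZZ_p[[\Gamma]]}\Lambda,\qquad M_n=\Sel^\dagger(K_nk_\infty)^\vee\otimes_{\ZZ_p[[\Gamma]]}\Lambda .
\]
\end{defi}

An invariant class represented by $a\in\bA[1/p]$ lies in $\Sel^\dagger(F)$ if and only if
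\begin{equation}\label{eq:localcondition}
a\in A_v^\dagger(F_w)[1/p]+A_v^\dagger(K_v^{\mathrm{sep}})\qquad\text{for all }w\mid v,
\end{equation}
the condition being automatic for $v\in\Ssp$. The usual $p^\infty$-Selmer group fits in an exact sequence
\begin{equation}\label{eq:extended}
0\to\bigoplus_{w\mid\Ssp}\QZ\to\Sel^\dagger(F)\to\Sel(F)\to0 .
\end{equation}

\subsection{Control}
For $v\in S\setminus\Ssp$, let $f_v(x)$ be the characteristic polynomial of Frobenius if $v$ is good, and $(x+1)(x+q_v)$ if $v$ is non-split multiplicative. Then $f_v(1)\neq0$, and $f_v(\Fr)$ kills $A(K_v^{\mathrm{sep}})/\widehat A(K_v^{\mathrm{sep}})$ for every Frobenius lift $\Fr$. In the non-split case this is because $\Fr$ acts by $-1$ on the components and by $-q_v$ on the torus. The next lemma uses the method of Lubin--Rosen \cite{LR}.

\begin{lem}\label{lem:local}
Let $v\in S\setminus\Ssp$. There is $h_v\in\ZZ_p[x]$ with $h_v(1)\neq0$ such that, for every $F=K_nk_\infty$, the group $H^1(L_w/F_w,A(L_w))$ is cofinitely generated over $\ZZ_p$ and killed by $h_v(\Fr_v)$.
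\end{lem}

\begin{proof}
The group is a filtered colimit of groups $H^1(G,A(E))$, where $E\subset L_w$ is finite over $K_v$ and $G=\Gal(E/E_0)$ is cyclic and totally ramified. Let $\breve E$ be the completed maximal unramified extension of $E$. Over the integers of $\breve K_v$ we have $\widehat A\simeq\widehat{\mathbb{G}}_m$. Thus $\widehat A(\breve E)$ is the group of principal units of $\breve E$, twisted by an unramified character whose value on Frobenius is $\eta_v=\alpha_v^{\pm1}\neq1$.

The $G$-module $\breve E^\times$ is cohomologically trivial \cite[X, \S7]{Serre}, and the multiplicative group of the residue field is uniquely $p$-divisible. Hence $\widehat H^i(G,\widehat A(\breve E))\simeq\widehat H^{i-1}(G,\ZZ)$. As $E/K_v$ is abelian, a Frobenius lift acts on this group by $\eta_v$. The group is zero for $i=0$ and cyclic for $i=1$. Successive approximation gives the exact sequence
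\[
0\to\widehat A(E)\to\widehat A(\breve E)\xrightarrow{\Fr_E-1}\widehat A(\breve E)\to0 .
\]
So $H^1(G,\widehat A(E))$ injects into $H^1(G,\widehat A(\breve E))$. It is therefore cyclic and killed by $\Fr_v-\eta_v$.

The finite group $A(E)/\widehat A(E)$ has cyclic $p$-part and is killed by $f_v(\Fr_v)$. Thus $H^1(G,A(E))$ is generated by two elements, and $h_v=(x-\eta_v)f_v$ has the required properties.
\end{proof}

\begin{prop}\label{prop:control}
\begin{enumerate}
\item The group $\Sel^\dagger(K)$ has finite index in $\Sel^\dagger(L)^\Gamma$. In particular $M$ is finitely generated over $\Lambda$.
\item The map $M/\omega_nM\to M_n$ is surjective. Its kernel is finitely generated over $\ZZ_p$, and is killed by an element $h_1\in\Lambda$, independent of $n$, with $h_1(0,0)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $K\subseteq F\subseteq L$, the definitions show that $\Sel^\dagger(F)$ is a subgroup of $\Sel^\dagger(L)^{\Gal(L/F)}$, and that the quotient embeds in $\prod_{w\nmid\Ssp}H^1(L_w/F_w,A(L_w))$.

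Let $F=K_nk_\infty$. It has finitely many places above each $v$, and $L_w=F_w$ outside $S$. So (2) follows from Lemma \ref{lem:local}, with $h_1=\prod h_v(\Fr_v)$.

Let $F=K$. Unramified cohomology of $A$ is finite, and vanishes at good places, by Lang's theorem. For $v\in S\setminus\Ssp$, the $\Gamma_v$-invariants of the group in Lemma \ref{lem:local} for $n=0$ are cofinitely generated and killed by $h_v(1)$, hence finite. Inflation-restriction gives the finiteness of the index. The group $\Sel^\dagger(K)$ is cofinitely generated by \eqref{eq:extended}, so Nakayama's lemma applies.
\end{proof}

\subsection{Heights as obstructions}

\begin{prop}\label{prop:height}
Let $\lambda_1,\lambda_2\in\Hom(\Gamma,\ZZ_p)$ and $P_1,P_2\in A^\dagger(K)\otimes\ZZ_p$. Suppose that for every $n$ there is $s_n\in\Sel^\dagger(L)$ with
\[
(\gamma-1)s_n=\sum_i\lambda_i(\gamma)P_i\otimes p^{-n}\qquad\text{for all }\gamma\in\Gamma .
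\]
Then $\sum_i\langle P_i,Q\rangle_{\lambda_i}=0$ for all $Q\in A^\dagger(K)$.
\end{prop}

\begin{proof}
We may assume $Q\in B$. Put $N=\prod_{v\in S\setminus\Ssp}f_v(1)$. Fix $n$, and replace the $P_i$ by elements of $A^\dagger(K)$ congruent to them modulo $p^n$. It suffices to show that $N^2\sum\langle P_i,Q\rangle_{\lambda_i}\in p^n\ZZ_p$.

Let $\ell_i:\Gamma\to\ZZ$ be a locally constant lift of $\lambda_i\bmod p^n$, and let $\beta_i=p^{-n}d\ell_i$, an integral $2$-cocycle. Represent $s_n$ by $a\in\bA[1/p]$. By hypothesis the cochain
\[
y=da-p^{-n}\sum\ell_iP_i
\]
of $\Gal(K^{\mathrm{sep}}/K)$ has values in $\bA$, and $dy=-\sum\beta_iP_i$. At each place write $a=a_v+b_v$ as in \eqref{eq:localcondition}. Then $y_v=y-db_v=da_v-p^{-n}\sum\ell_iP_i$ is a cochain of $\Gamma_v$ with values in $A_v^\dagger(L_w)$.

Let $v\in S\setminus\Ssp$. After multiplying all the data by $N$ we have $P_i\in\widehat A(K_v)$, so $y_v$ is a cocycle modulo $\widehat A(L_w)$. The element $\Fr_v$ acts trivially on the cohomology of $\Gamma_v$, so $f_v(1)$ kills $H^1(\Gamma_v,A(L_w)/\widehat A(L_w))$. Multiplying by $N$ again and changing $b_v$ by an element of $A(L_w)$, we may assume that $y_v$ has values in $\widehat A(L_w)$.

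We write $G_Q$ additively. Lift $P_i$ to $\widetilde P_i\in G_Q(K)$, and $y$ to a cochain $\widetilde y$ with values in $G_Q(K^{\mathrm{sep}})$. Then $z=d\widetilde y+\sum\beta_i\widetilde P_i$ is a $2$-cocycle with values in $\Gm$. Lift $y_v$ to a cochain $\widetilde y_v$ of $\Gamma_v$ with values in $G_Q(L_w)\times_{A(L_w)}A_v^\dagger(L_w)$, and $b_v$ to $\widetilde b_v$. The cochain $\widetilde y-\widetilde y_v-d\widetilde b_v$ has values in $\Gm$. Hence $z$ is cohomologous at $v$ to
\[
z_v=d\widetilde y_v+\sum\beta_i\widetilde P_i\in Z^2(\Gamma_v,L_w^\times).
\]
Applying the retraction gives $z_v=d(r_v\widetilde y_v)+\sum\beta_i\,r_v(\widetilde P_i)$. For $v\notin S$ this holds modulo units, which suffices since $L_w/K_v$ is unramified. By the cup product description of local reciprocity \cite[XI, \S3]{Serre},
\[
\mathrm{inv}_v(z)=p^{-n}\sum_i\lambda_{i,v}\bigl(r_v(\widetilde P_i)\bigr)\in\QZ .
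\]
The invariants of a global Brauer class add up to zero, which is the required congruence.
\end{proof}

\section{Pencils of Galois modules}\label{sec:pencils}

In this section, we define an invariant which compares a characteristic polynomial with a Fitting ideal, and which only depends on a class in a singularity category.

Fix $n$ and put $R=\ZZ_p[G_n]=\ZZ_p[X]/\omega_n$. Let
\[
\cA=\Lambda_{(p,X)},\qquad\cA_n=\cA/\omega_n .
\]
The ring $\cA$ is regular local of dimension two, with residue field $\FF_p((Y))$. The ring $\cA_n$ is local of dimension one without $p$-torsion, and $\cA_n[1/p]$ is a product of fields. We shall use two remarks. A Laurent polynomial in $t$ over $R$ having a unit coefficient is a unit of $\cA_n$. A $\Lambda$-module which is finitely generated over $\ZZ_p$ becomes zero over $\cA$.

\begin{defi}
A \emph{pencil} $\cP$ consists of two bounded complexes of $R$-modules and two chain maps $\iota,\varphi:P\to Q$. It is \emph{finite} if $P$ and $Q$ have finitely generated cohomology, and \emph{negligible} if they have finite projective dimension.
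\end{defi}

Pencils are the bounded complexes of modules over the Kronecker algebra of $R$. We work in the derived category $\mathbf{D}$ of this Noetherian ring. The negligible pencils are its objects of finite projective dimension, and we denote by $\mathbf{D}_{\mathrm{sg}}$ the Verdier quotient by them.

Write $(-)^\ast=R\Hom_{\ZZ_p}(-,\ZZ_p)$, with $R$ acting by transposition. For a finite pencil put
\[
\mathcal{K}(\cP)=\mathrm{cone}\bigl(Q^\ast\otimes_{\ZZ_p}\ZZ_p[[Y]]\xrightarrow{\iota^\ast-t\varphi^\ast}P^\ast\otimes_{\ZZ_p}\ZZ_p[[Y]]\bigr)\in D(\Lambda/\omega_n).
\]
We call $\cP$ \emph{admissible} if $\mathcal{K}(\cP)\otimes_\Lambda\cA$ is perfect over $\cA_n$. If $\iota[1/p]$ is a quasi-isomorphism, we set
\[
Z(\cP)=\prod_i\det\nolimits_{R[1/p]}\bigl(1-t\iota^{-1}\varphi\mid H^i(P)[1/p]\bigr)^{(-1)^{i+1}}\in\cA_n[1/p]^\times .
\]

\begin{lem}\label{lem:delta}
One can attach to each admissible pencil a class $\delta(\cP)\in\cA_n[1/p]^\times/\cA_n^\times R[1/p]^\times$ with the following properties.
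\begin{enumerate}
\item Suppose that $\iota[1/p]$ is a quasi-isomorphism and that $\mathcal{K}(\cP)\otimes\cA\simeq N[1]$ for a module $N$, possibly zero. Then the Fitting ideal of $N$ over $\cA_n$ has a generator $f_N$, and $\delta(\cP)=Z(\cP)/f_N$.
\item Let $\cP'\to\cP\to\cP''$ be an exact triangle in $\mathbf{D}_{\mathrm{sg}}$ with finite terms. If $\cP'$ and $\cP''$ are admissible then so is $\cP$, and $\delta(\cP)=\delta(\cP')\delta(\cP'')$.
\end{enumerate}
\end{lem}

\begin{proof}
The determinant of $\mathcal{K}(\cP)\otimes\cA$ is free of rank one over $\cA_n$. After inverting $p$, it is canonically the base change of the free $R[1/p]$-module $\det P^\ast[1/p]\otimes(\det Q^\ast[1/p])^{-1}$. The ratio of bases of these two modules is a well-defined class $\delta(\cP)$; the signs in the determinant formalism lie in $R[1/p]^\times$. This class is multiplicative on short exact sequences of admissible pencils, hence on exact triangles of them in $\mathbf{D}$. It is trivial if $P$ and $Q$ are perfect over $R$, because a common basis then exists.

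In case (1), $\mathcal{K}(\cP)\otimes\cA[1/p]$ is acyclic, so $N$ is torsion and the determinant has a third basis, given by acyclicity. By the Auslander--Buchsbaum formula $N$ has a square presentation; let $f_N$ be its determinant. The third basis differs from an integral basis by $f_N$, and from the basis defined by $\iota$ by $Z(\cP)$. This gives (1), with the ratio taken in the appropriate order.

A morphism from a finite pencil to a bounded complex of projective modules factors through a perfect complex. Therefore the quotient of finite pencils by perfect ones embeds fully faithfully in $\mathbf{D}_{\mathrm{sg}}$, as in \cite[Prop.~1.13]{Orlov}, and the triangle in (2) is exact in this smaller quotient. The admissible pencils form a thick subcategory $\mathbf{C}$ containing the perfect ones, so $\cP\in\mathbf{C}$. Finally $\delta$ factors through $K_0(\mathbf{C})/K_0(\mathrm{Perf})=K_0(\mathbf{C}/\mathrm{Perf})$.
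\end{proof}

\section{Crystalline pencils}\label{sec:crystalline}

In this section, we attach a pencil to $A/K_n$ and compute its invariant from the completions at the ramified places.

\subsection{The theorem of Kato--Trihan}
Let $\mathcal{Y}$ be a smooth proper curve over a finite field, or the spectrum of a finite product of its completed local rings, with the log structure given by a reduced divisor $D$. Let $\cD$ be a covariant log Dieudonn\'e crystal on $\mathcal{Y}$, and $\cD^0$ the kernel of $\cD\to\Lie\cD$. Following \cite[\S5]{KT}, put
\[
P=R\Gamma_{\mathrm{crys}}(\mathcal{Y}/\ZZ_p,\cD^0(-D)),\qquad Q=R\Gamma_{\mathrm{crys}}(\mathcal{Y}/\ZZ_p,\cD(-D)).
\]
Let $\iota:P\to Q$ be induced by the inclusion, and let $\varphi$ be the Frobenius divided by $p$. These complexes are computed by de Rham complexes over $p$-torsion-free divided power envelopes, on which division by $p$ is unique. We obtain a pencil $\cP(\mathcal{Y},\cD)$, functorial in the pair and exact in $\cD$, and in particular equivariant for any group acting on the pair. The cone of $\iota$ is $R\Gamma(\mathcal{Y},\Lie\cD(-D))$, and $Q\otimes^L\FF_p$ is log de Rham cohomology.

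\begin{thm}[{\cite[\S4 and Prop.~5.13]{KT}}]\label{thm:KT}
Suppose that $\mathcal{Y}$ is proper with function field $F$, that $A/F$ is semistable with good reduction on $U=\mathcal{Y}\setminus D$, and that $\cD$ is its log Dieudonn\'e crystal. Then $P$ and $Q$ have finitely generated cohomology in degrees $0,1,2$, and $H^i(Q)[1/p]=H^i_{\mathrm{rig},c}(U,\cD)$. The fiber of $(\iota-\varphi)\otimes^L\QZ$ is functorially isomorphic to the fiber of
\[
R\Gamma_{\mathrm{fl}}(U,A[p^\infty])\oplus\bigoplus_{x\in D}\bigl(\widehat A(F_x)\otimes^L\QZ\bigr)[-1]\longrightarrow\bigoplus_{x\in D}R\Gamma_{\mathrm{fl}}(F_x,A[p^\infty]).
\]
\end{thm}

Write $H^i_{\mathrm{ar}}(F)$ for the cohomology of this fiber. Since $A$ has no separable $p$-torsion, it vanishes for $i\leq0$, and there is an exact sequence
\begin{equation}\label{eq:ar}
0\to\bigoplus_{x\in D}\bigl(A(F_x)/\widehat A(F_x)\bigr)[p^\infty]\to H^1_{\mathrm{ar}}(F)\to\Sel(F)\to0 .
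\end{equation}

By $\mathbf{T}$, there is a Galois extension $K'/K$, unramified at $S$ and with group $H$ of order prime to $p$, over which $A$ is semistable. Indeed, for $p\geq5$ take $K(\mu_{12},b^{1/12})$, where $b$ is a uniformizer at the additive places and a unit at $S$. Let $\Sigma$ be the union of $S$, the bad places and the places ramified in $K'$. Let $C_n'$ be the curve of $K'K_n$, with $D$ the reduced preimage of $\Sigma$, and define
\[
\cP_n=\cP(C'_n,\cD(A))^H .
\]
The trace formula of \'Etesse--Le Stum \cite{EL}, applied to the twists of $\cD(A)$, gives for every character $\chi$ of $G_n$
\begin{equation}\label{eq:trace}
\chi(Z(\cP_n))=L_\Sigma(A,\chi;t),
\end{equation}
the $L$-function without its Euler factors at $\Sigma$. Only $H^1$ contributes: $H^0_{\mathrm{rig},c}$ vanishes because $U$ is affine, and $H^2_{\mathrm{rig},c}$ vanishes because $A$, being non-isotrivial, has no constant part.

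\begin{prop}\label{prop:cone}
We have $\mathcal{K}(\cP_n)\simeq N_n[1]$ for a $\Lambda/\omega_n$-module $N_n$, and there are exact sequences
\[
0\to M_n^{\mathrm{cl}}\to N_n\to E_n\to0,\qquad
0\to M_n^{\mathrm{cl}}\to M_n\to\bigoplus_{v\in\Ssp}\Lambda/(\omega_n,\ \gamma-1:\gamma\in\Gamma_v)\to0 .
\]
The two right-hand terms are finitely generated over $\ZZ_p$. The module $E_n[1/p]$ is killed by an element $h_2\in\Lambda$, independent of $n$, with $h_2(0,0)\neq0$.
\end{prop}

\begin{proof}
We pass to the constant tower as in \cite{LLTT}. Let $\FF_\infty$ be the $\ZZ_p$-extension of $\FF_p$. Base change from $\FF_p$ to a finite layer $\FF$ tensors $P$ and $Q$ with $W(\FF)$, and replaces $\varphi$ by $\varphi\otimes\sigma$. By the normal basis theorem, the Pontryagin dual of $\varinjlim W(\FF)\otimes\QZ$ is $\ZZ_p[[Y]]$, with $\sigma$ acting as $t$. Hence $H^{-i}(\mathcal{K}(\cP_n))$ is dual to $H^i_{\mathrm{ar}}(K'K_n\otimes_{\FF_p}\FF_\infty)^H$, and it vanishes for $i\leq0$.

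The groups $H^2(P)$ and $H^2(Q)$ are finite, so $P^\ast$ and $Q^\ast$ lie in degrees $\geq-1$. The cone of $\iota$ has finite cohomology in degrees $0$ and $1$, so $\iota^\ast$ is injective on $H^{-1}$. By considering the lowest coefficient, $\iota^\ast-t\varphi^\ast$ is injective on $H^{-1}(Q^\ast)[t]$. It remains so after the flat base change $\ZZ_p[t]\to\ZZ_p[[Y]]$. Thus $\mathcal{K}(\cP_n)$ is concentrated in degree $-1$.

The two sequences are dual to \eqref{eq:ar} and \eqref{eq:extended}, with $M_n^{\mathrm{cl}}=\Sel(K_nk_\infty)^\vee\otimes\Lambda$. Each place of $\Sigma$ has finitely many extensions to the constant tower. A multiplicative one contributes a finite group to $E_n$. A good one contributes a finitely generated $\ZZ_p$-module killed by the characteristic polynomial of Frobenius at the underlying place of $K'$, evaluated at a Frobenius element of $\Gal(K'L/K')=\Gamma$. We take for $h_2$ the product of these elements.
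\end{proof}

\subsection{Localization at the ramified places}
Let $S_\lambda\subseteq S$ be the set of places where $\lambda$ is ramified, and let $v\in S_\lambda$. Identify $K_v$ with the completion of $k_v(x)$ at infinity. The id\`ele class group of $k_v(x)$ modulo the units at the finite places is $K_v^\times/k_v^\times$. So $\lambda_v$ extends to an id\`ele class character of $k_v(x)$ unramified on $\mathbb{A}^1$. Modulo $p^n$ it defines a $G_n$-cover $C_{n,v}\to\mathbb{P}^1_{k_v}$, possibly disconnected, whose completion at infinity is that of $K_n/K$ at $v$. This is the abelian case of the Harbater--Katz--Gabber construction \cite{Katz}. We give $C_{n,v}$ the log structure at infinity.

Over $\cO_v$ there is a canonical exact sequence
\begin{equation}\label{eq:ordinary}
0\to\cD_v^{\mathrm{m}}\to\cD(A)\to\cD_v^{\mathrm{e}}\to0,
\end{equation}
compatible with extension of $\cO_v$. It comes from the connected-\'etale sequence if $v$ is good, and from the weight filtration of the Tate uniformization if $v$ is multiplicative. The outer terms are the crystals of unramified twists of $\mu_{p^\infty}$ and $\QZ$. They come from $k_v$, so they also make sense on $C_{n,v}$. We obtain finite pencils
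\[
\cP_{n,v}^{\mathrm{m}}=\cP(C_{n,v},\cD_v^{\mathrm{m}}),\qquad\cP_{n,v}^{\mathrm{e}}=\cP(C_{n,v},\cD_v^{\mathrm{e}}).
\]

\begin{lem}\label{lem:triangle}
There is an exact triangle $\bigoplus_{v\in S_\lambda}\cP^{\mathrm{m}}_{n,v}\to\cP_n\to\bigoplus_{v\in S_\lambda}\cP^{\mathrm{e}}_{n,v}$ in $\mathbf{D}_{\mathrm{sg}}$.
\end{lem}

\begin{proof}
Let $\mathcal{Y}$ be one of our proper curves, and let $T$ be its set of points above $S_\lambda$, or above infinity. Then $G_n$ acts freely on $\mathcal{Y}\setminus T$. We claim that the restriction map from $\cP(\mathcal{Y},\cD)$ to the pencil of $\prod_{x\in T}\widehat\cO_x$ has negligible cone.

Modulo $p$, each of the two complexes of this cone is a finite iterated extension of shifts of cones of maps
\[
R\Gamma(\mathcal{Y},\mathcal{V})\to\bigoplus_{x\in T}\mathcal{V}\otimes\widehat\cO_x ,
\]
with $\mathcal{V}$ an equivariant vector bundle. By formal gluing, such a cone is also the cone of $R\Gamma(\mathcal{Y}\setminus T,\mathcal{V})\to\bigoplus_x\mathcal{V}\otimes\mathrm{Frac}\,\widehat\cO_x$. Here the action is free, so both terms are represented by bounded complexes of free $\FF_p[G_n]$-modules. Hence $p$ acts invertibly on the Tate cohomology of the integral cone, for every subgroup of $G_n$. This cohomology is killed by $p^n$, so it vanishes. The claim follows from the theorem of Nakayama and Rim \cite[IX]{Serre}.

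Since $K'/K$ is unramified at $S$, the claim and \'etale descent identify $\cP_n$ in $\mathbf{D}_{\mathrm{sg}}$ with the pencil of $\cD(A)$ on the completed local rings of $K_n$ above $S_\lambda$. The sequence \eqref{eq:ordinary} gives an exact triangle of these local pencils. We apply the claim again, on the curves $C_{n,v}$, to identify its outer terms.
\end{proof}

Choose $n_0$ such that every character of $\Gal(\bigcup K_n/K)$ of order greater than $p^{n_0}$ is ramified at all places of $S_\lambda$. For $n>n_0$ put
\[
\nu_n=\omega_n/\omega_{n_0},\qquad R_n=\ZZ_p[X]/\nu_n .
\]
Let $\tau_{n,v}\in(\cA/\nu_n)[1/p]$ be the element with $\chi$-components $t^{d_vn_v(\chi)}$.

\begin{lem}\label{lem:rankone}
The complexes $\mathcal{K}(\cP^{\mathrm{e}}_{n,v})$ and $\mathcal{K}(\cP^{\mathrm{m}}_{n,v})$ become acyclic over $\cA$. Modulo $\nu_n$ we have
\[
Z(\cP^{\mathrm{e}}_{n,v})\in(\cA/\nu_n)^\times,\qquad Z(\cP^{\mathrm{m}}_{n,v})\in\tau_{n,v}\cdot R_n[1/p]^\times\cdot(\cA/\nu_n)^\times .
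\]
\end{lem}

\begin{proof}
For $\cD_v^{\mathrm{e}}$ the Lie algebra is zero, so $\iota$ is a quasi-isomorphism. For $\cD_v^{\mathrm{m}}$ the map $\varphi$ is a quasi-isomorphism. Indeed, modulo $p$ and up to the unramified twist, it is the Cartier quasi-isomorphism onto the log de Rham complex of $\cO(-pD)$, followed by the inclusion in that of $\cO(-D)$. The inclusion is a quasi-isomorphism because $1,\dots,p-1$ are invertible. In both cases, the Cayley--Hamilton theorem shows that $\iota^\ast-t\varphi^\ast$ is invertible on cohomology over $\cA$.

Consider the Euler product over the closed points of $\mathbb{A}^1_{k_v}$,
\[
\ell_v(T)=\prod_x\bigl(1-[\Fr_x]\,T^{[k(x):k_v]}\bigr)^{-1}\in1+T\,\ZZ[G_n][[T]] .
\]
By the trace formula there are $a,b\in\ZZ_p^\times$ with
\[
Z(\cP^{\mathrm{e}}_{n,v})=\ell_v(at^{d_v}),\qquad Z(\cP^{\mathrm{m}}_{n,v})=\ell_v(bt^{d_v}/q_v).
\]
If $\chi$ is ramified at $v$, then $\ell_v(\chi,T)$ is a complete Dirichlet $L$-function of $k_v(x)$. It is a polynomial of degree $n_v(\chi)-2$, and its functional equation reads
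\[
\ell_v(\chi,T/q_v)=\epsilon(\chi)\,T^{n_v(\chi)-2}\,\ell_v(\chi^{-1},T^{-1}),\qquad\epsilon(\chi)\neq0 .
\]
The ring $R_n$ is reduced and has no $p$-torsion. So the image of $\ell_v$ in $R_n[[T]]$ is a polynomial with constant term $1$, and the same holds after applying $g\mapsto g^{-1}$ to $G_n$. These polynomials are units of $\cA/\nu_n$ when evaluated at $at^{d_v}$ and $b^{-1}t^{-d_v}$. As $t$ is a unit, both assertions follow.
\end{proof}

\section{Comparison near the trivial character}\label{sec:comparison}

In this section, we show that the $p$-adic $L$-function is, near the origin, the determinant of a presentation of $M$.

Let $\cL\in\Lambda$ be the image of $\Theta$, multiplied by a power of $p$ so as to be integral. By \eqref{eq:interpolation}, $\cL(\zeta-1,Y)\neq0$ for all $\zeta\in\mu_{p^\infty}$. Put $\fp_0=(X,Y)$.

\subsection{Comparison on the lines $X=\zeta-1$}

\begin{lem}\label{lem:fibres}
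There is $h\in\Lambda\setminus\fp_0$ such that, for all $n$ and every prime $\fp$ of height two with $\omega_n\in\fp$ and $ph\notin\fp$,
\[
\len(M_\fp/\omega_n)=\len\bigl(\Lambda_\fp/(\omega_n,\cL)\bigr).
\]
\end{lem}

\begin{proof}
Let $h$ be the product of $h_1$, $h_2$, the inverse Euler factors at $s=1$ for $v\in\Sigma$, and the unramified factors $e_v$ for $v\in S\setminus\Ssp$. The last two kinds of factors are evaluated at $z=\Fr_v$ and cleared of denominators. None of them vanishes at the origin.

The prime $\fp$ corresponds to a character $\xi=\chi\, t_0^{\deg}$, and $\Lambda_\fp/\omega_n$ is a discrete valuation ring. Let $e$ be the number of $v\in\Ssp$ such that $\xi$ is trivial on $\Gamma_v$. By Propositions \ref{prop:control} and \ref{prop:cone}, the left-hand side is $\len(N_{n,\fp})+e$. The module $N_n[1/p]$ is the cokernel of $\iota^\ast-t\varphi^\ast$ on $H^{-1}$. So by \eqref{eq:trace}, $\len(N_{n,\fp})$ is the order of $L_\Sigma(A,\chi;t)$ at $t_0$. By \eqref{eq:interpolation} and the choice of $h$, the right-hand side is this same order plus $e$.
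\end{proof}

Taking $n=0$ and $\fp=\fp_0$, we see that $M_{\fp_0}/X$ has finite length. Therefore $M$ is a torsion module, and its characteristic element $f_M\in\Lambda$ is not divisible by $X$.

\subsection{Congruences between the lines}

\begin{prop}\label{prop:congruence}
Let $\partial=\partial/\partial Y$. Then $\partial\cL/\cL-\partial f_M/f_M$ belongs to $\cA$.
\end{prop}

\begin{proof}
By Propositions \ref{prop:control} and \ref{prop:cone} we have $N_n\otimes\cA\simeq(M\otimes\cA)/\omega_n$. By Lemmas \ref{lem:triangle}, \ref{lem:rankone} and \ref{lem:delta}, the pencil $\cP_n$ is admissible. So the Fitting ideal $J$ of $M\otimes\cA$ is principal modulo every $\omega_n$. Since $\omega_n\in(p,X)^{n+1}$, the Artin--Rees lemma gives $J\cap\omega_n\cA\subseteq(p,X)J$ for large $n$. Hence $J$ is principal, and therefore $J=f_M\cA$.

Lemma \ref{lem:delta} now gives
\[
Z(\cP_n)/f_M\equiv\prod_{v\in S_\lambda}Z(\cP^{\mathrm{m}}_{n,v})\,Z(\cP^{\mathrm{e}}_{n,v})\pmod{\cA_n^\times R[1/p]^\times}.
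\]
Let $n>n_0$. By \eqref{eq:interpolation} and \eqref{eq:trace}, modulo $\nu_n$ the element $\cL$ is the product of $Z(\cP_n)\prod_{v\in S_\lambda}\tau_{n,v}^{-1}$, of an element of $R_n[1/p]^\times$, and of factors attached to the places of $\Sigma\setminus S_\lambda$. Each of the latter is a non-zero rational function over $\QQ_p$ evaluated at $\Fr_v$. It is a power of $p$ times a unit of $\cA$, because the residue $t^{d_v}$ of $\Fr_v$ is transcendental over $\FF_p$. By Lemma \ref{lem:rankone} the monomials $\tau_{n,v}$ cancel, and we get
\[
\cL=a_nu_nf_M\quad\text{in }(\cA/\nu_n)[1/p],\qquad a_n\in R_n[1/p]^\times,\quad u_n\in(\cA/\nu_n)^\times .
\]
We know nothing more about $a_n$, but $\partial a_n=0$. Thus
\[
f_M\,\partial\cL-\cL\,\partial f_M=\cL f_M\cdot u_n^{-1}\partial u_n .
\]
This holds in $\cA/\nu_n$, which has no $p$-torsion. So the left-hand side lies in $(\cL f_M,\nu_n)\cA$ for all $n>n_0$. As $\nu_n\in(p,X)^{n-n_0}$, it lies in $\cL f_M\cA$ by Krull's intersection theorem.
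\end{proof}

\subsection{The local determinant formula}

\begin{thm}\label{thm:local}
The module $M_{\fp_0}$ is the cokernel of a square matrix over $\Lambda_{\fp_0}$ whose determinant is $\cL$ up to a unit.
\end{thm}

\begin{proof}
We first show that $\ord_\pi\cL=\ord_\pi f_M$ for every prime element $\pi\in\fp_0$.

Suppose that $\pi\notin(p,X)$. By Weierstrass preparation, $\Lambda/\pi$ is finite and free over $\ZZ_p[[X]]$. So for each $n\geq1$ there is a prime $\fp_n$ of height two containing $\pi$ and $\omega_n/\omega_{n-1}$ but not $p$, and these primes are distinct. For large $n$, the prime $\fp=\fp_n$ is not associated to $M$ and contains no prime factor of $h\cL f_M$ other than $\pi$. Note that $\pi\nmid h$. Then $M_\fp$ has projective dimension at most one, so it has a square presentation with determinant $f_M$. Lemma \ref{lem:fibres} reads
\[
\ord_\pi(f_M)\cdot\len\Lambda_\fp/(\omega_n,\pi)=\ord_\pi(\cL)\cdot\len\Lambda_\fp/(\omega_n,\pi),
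\]
which gives the equality.

Suppose that $\pi\in(p,X)$ and that $m=\ord_\pi(\cL/f_M)$ is not zero. By Proposition \ref{prop:congruence}, $m\,\partial\pi/\pi$ has no pole along $\pi$. Since $\pi$ is prime to $p$, it divides $\partial\pi$. Then $\pi(0,Y)$ vanishes at $0$ and divides its own derivative, so it is zero and $(\pi)=(X)$. This is impossible, as $X$ divides neither $\cL$ nor $f_M$.

Hence $\cL$ and $f_M$ generate the same ideal of $\Lambda_{\fp_0}$. Now
\[
\len(M_{\fp_0}/X)-\len(M_{\fp_0}[X])=\len\Lambda_{\fp_0}/(X,f_M),
\]
since both sides are additive, vanish on modules of finite length, and agree on $\Lambda_{\fp_0}/\pi$ for $(\pi)\neq(X)$. Comparing with Lemma \ref{lem:fibres} for $n=0$, we find $M_{\fp_0}[X]=0$. So the torsion module $M_{\fp_0}$ has projective dimension at most one, and the theorem follows.
\end{proof}

\section{Proof of the leading term theorem}\label{sec:proof}

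\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:constant} we may assume that $\lambda\notin\QQ_p\cdot\deg$. The pair $(\lambda,\deg)$ then cuts out a quotient $\Gamma\simeq\ZZ_p^2$ of $\Gamma_S$. Let $\cO$ be the completion of $\ZZ_p[[\Gamma]][1/p]$ at the augmentation ideal, and $\fm$ its maximal ideal. We regard $\fm^r/\fm^{r+1}$ as the space of forms of degree $r$ on $\Hom(\Gamma,\QQ_p)$. It suffices to prove that
\begin{equation}\label{eq:goal}
\Theta\in\fm^r\quad\text{and}\quad\Theta\equiv\kappa\cdot\Reg_S\pmod{\fm^{r+1}}\quad\text{for some }\kappa\in\QQ_p .
\end{equation}
Indeed, evaluating at $\deg$ and using Lemma \ref{lem:constant} then gives $\kappa=\mathcal{E}_S\cdot\#^\ast\Sha\cdot\prod_{v\notin\Ssp}c_v$.

An isogeny multiplies $\Theta$ and $\Reg_S$ by non-zero constants, so \eqref{eq:goal} is invariant under isogeny. As $A$ is non-isotrivial, $A(K^{\mathrm{sep}})[p^\infty]$ is finite. Dividing by this \'etale subgroup, we may assume $A(K^{\mathrm{sep}})[p]=0$. Changing the first coordinate on $\Gamma$, we may assume that $(\lambda,\deg)$ maps onto $\ZZ_p\times f\ZZ_p$. We are now in the setting of \S\ref{sec:setting}, and $\cO=\QQ_p[[X,Y]]$.

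Let $\rho\geq r$ be the corank of $\Sel^\dagger(K)$. By Proposition \ref{prop:control}, the module $M_\cO=M\otimes_\Lambda\cO$ satisfies $\dim M_\cO/\fm M_\cO=\rho$. By Theorem \ref{thm:local}, its minimal presentation is a $\rho\times\rho$ matrix with entries in $\fm$ and determinant $\Theta$ up to a unit. So $\Theta\in\fm^\rho$. If $\rho>r$, then \eqref{eq:goal} holds with $\kappa=0$.

Suppose that $\rho=r$, and put $V=A^\dagger(K)\otimes\QQ_p$ and $\Gamma_\QQ=\Gamma\otimes\QQ_p=\fm/\fm^2$. Then $M_\cO/\fm M_\cO$ is the dual $V^\ast$, and we have a presentation
\[
0\to N\to V^\ast\otimes\cO\to M_\cO\to0
\]
with $N\subseteq V^\ast\otimes\fm$ free of rank $r$. Let $N_1$ be the image of $N$ in $V^\ast\otimes\Gamma_\QQ$. Each $Q\in V$ defines an element $\langle-,Q\rangle$ of $V^\ast\otimes\Gamma_\QQ$, and we claim that it lies in $N_1$.

Let $\theta=\sum_iP_i\otimes\lambda_i$ be a linear form on $V^\ast\otimes\Gamma_\QQ$ vanishing on $N_1$. It descends to $\fm M_\cO/\fm^2M_\cO$, and we extend it to a linear form $\psi$ on $M_\cO/\fm^2M_\cO$. After multiplying by a power of $p$, we may assume that the $P_i$ and $\lambda_i$ are integral and that $\psi$ maps $\Sel^\dagger(L)^\vee$ to $\ZZ_p$. Then $p^{-n}\psi$ defines an element $s_n\in\Sel^\dagger(L)$. The identity $\psi((\gamma-1)m)=\sum\lambda_i(\gamma)m(P_i)$ says that $s_n$ satisfies the hypothesis of Proposition \ref{prop:height}. So $\theta$ vanishes on $\langle-,Q\rangle$, which proves the claim.

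Let $Q_1,\dots,Q_r$ be a basis of $V$. The elements $\langle-,Q_j\rangle$ are linearly independent because $\Reg_S(\deg)\neq0$. Their lifts to $N$ are therefore independent modulo $\fm N$, and form a basis of $N$. In this basis, the determinant of the presentation is congruent to $\det(\langle Q_i,Q_j\rangle)$ modulo $\fm^{r+1}$. This proves \eqref{eq:goal}.
\end{proof}

\section{The refined formula at finite layers}\label{sec:refined}

In this final section, we descend the theorem to finite quotients of $\Gamma_S$. Since $C\setminus S$ is affine, $H^2(C\setminus S,\ZZ/p)=0$, so the Pontryagin dual of $\Gamma_S$ is divisible. Hence $\Gamma_S$ is a product of copies of $\ZZ_p$, and every finite quotient of it factors through a quotient isomorphic to some $\ZZ_p^d$.

\begin{prop}\label{prop:integral}
The element $\Theta$ belongs to $\ZZ_p[[\Gamma_S]]$.
\end{prop}

\begin{proof}
A non-zero element of $\FF_p[[\ZZ_p^d]]$ has only finitely many prime factors of the form $\gamma-1$. By induction on $d$, it has non-zero image in some quotient $\FF_p[[\ZZ_p]]$. So it suffices to show that the image $\Theta_\Lambda$ of $\Theta$ in $\Lambda[1/p]$ is integral whenever $(\lambda,\deg)$ maps onto $\ZZ_p\times f\ZZ_p$.

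Let $\|\cdot\|$ be the Gauss norm in $Y$, and $p_{g,n}$ the geometric genus of the elliptic surface attached to $A/K_n$. The $L$-function of $A/K_n$ divides the characteristic polynomial of Frobenius on the crystalline $H^2$ of this surface. The Newton polygon of the latter lies above the Hodge polygon \cite[Thm.~8.39]{BO}, so $\|q^{p_{g,n}}L(A/K_n;t)\|\leq1$. Since $A$ is semistable at $S$, the conductor-discriminant formula gives
\[
q^{p_{g,n}}=q^{p^np_g}\prod_\chi\prod_{v\in S}q_v^{n_v(\chi)/2},
\]
where $\chi$ runs through the characters of $G_n$. The Gauss sums of $\chi$ and $\chi^{-1}$ at $v$ have product $\pm q_v^{n_v(\chi)}$, and the unramified factors $e_v$ have norm $1$. So \eqref{eq:interpolation} yields
\[
\prod_{\zeta^{p^n}=1}\|\Theta_\Lambda(\zeta-1,Y)\|\leq1 .
\]
Write $\Theta_\Lambda=p^{-m}\Theta_0$ with $\Theta_0\in\Lambda\setminus p\Lambda$. Some coefficient $a(X)$ of $\Theta_0$, as a series in $Y$, is prime to $p$, and $|a(\zeta-1)|$ is a fixed power of $|\zeta-1|$ for $\zeta$ of large order. No factor of the product vanishes, so the product is at least $p^{mp^n-O(n)}$. Hence $m\leq0$.
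\end{proof}

Suppose now that $S=\Ssp$ and $A(K)[p]=0$. Let $G$ be a finite quotient of $\Gamma_S$, let $I\subset\ZZ_p[G]$ be the augmentation ideal, and let $\theta_G\in\ZZ_p[G]$ be the image of $\Theta$. As all the $\alpha_v$ are equal to $1$, this is the theta element of the newform of $A$ at a layer with support $S$.

The retractions of \S\ref{sec:heights} are now defined on all points, and give the Mazur--Tate pairing $A^\dagger(K)\times B\to\Gamma_S\to G=I/I^2$. Choose elements $P_i\in A^\dagger(K)$ and $Q_j\in B$ forming bases modulo torsion with the same orientation, and put
\[
\mathrm{Disc}_G=\frac{\det(\langle P_i,Q_j\rangle)}{\#A^\dagger(K)_{\mathrm{tors}}\cdot\#B_{\mathrm{tors}}}\in I^r/I^{r+1}.
\]
Let $\phi_S$ be the order of the cokernel of the map from $A(K)$ to the product of the groups of rational components at the places outside $S$.

\begin{cor}[The $p$-part of the refined formula]\label{cor:refined}
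Under these hypotheses and $\mathbf{T}$, we have $\theta_G\in I^r$ and
\[
\theta_G\equiv\#^\ast\Sha\cdot\phi_S\cdot\mathrm{Disc}_G\pmod{I^{r+1}} .
\]
\end{cor}

\begin{proof}
It suffices to prove the same statement for a quotient $\Gamma\simeq\ZZ_p^d$ of $\Gamma_S$ through which $G$ factors. By Proposition \ref{prop:integral}, the image of $\Theta$ lies in $\ZZ_p[[\Gamma]]$. The graded pieces of this ring for the augmentation filtration are the torsion-free modules $\mathrm{Sym}^j\Gamma$, whose elements are determined by their values on $\Hom(\Gamma,\ZZ_p)$. The value of $\mathrm{Disc}_\Gamma$ at $\lambda$ is $[A^\dagger(K):B]\Reg_S(\lambda)$, and $\phi_S\cdot[A^\dagger(K):B]=\prod_{v\notin S}c_v$. Since $\mathcal{E}_S=1$, both assertions follow from Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{LLTT16}
\bibitem[BO78]{BO} P.~Berthelot and A.~Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.
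\bibitem[BKK]{BKK} D.~Burns, M.~Kakde and W.~Kim, \emph{On a refinement of the Birch and Swinnerton-Dyer conjecture in positive characteristic}, arXiv preprint, 2018.
\bibitem[EL93]{EL} J.-Y.~\'Etesse and B.~Le Stum, \emph{Fonctions $L$ associ\'ees aux $F$-isocristaux surconvergents I}, Math. Ann. 296 (1993).
\bibitem[HL06]{HL} H.~Hauer and I.~Longhi, \emph{Teitelbaum's exceptional zero conjecture in the function field case}, J. Reine Angew. Math. 591 (2006).
\bibitem[KT03]{KT} K.~Kato and F.~Trihan, \emph{On the conjectures of Birch and Swinnerton-Dyer in characteristic $p>0$}, Invent. Math. 153 (2003).
\bibitem[Kat86]{Katz} N.~Katz, \emph{Local-to-global extensions of representations of fundamental groups}, Ann. Inst. Fourier 36 (1986).
\bibitem[LLTT16]{LLTT} K.~F.~Lai, I.~Longhi, K.-S.~Tan and F.~Trihan, \emph{The Iwasawa main conjecture for semistable abelian varieties over function fields}, Math. Z. 282 (2016).
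\bibitem[LR78]{LR} J.~Lubin and M.~Rosen, \emph{The norm map for ordinary abelian varieties}, J. Algebra 52 (1978).
\bibitem[MT83]{MT83} B.~Mazur and J.~Tate, \emph{Canonical height pairings via biextensions}, in Arithmetic and Geometry I, Birkh\"auser, 1983.
\bibitem[MT87]{MT87} B.~Mazur and J.~Tate, \emph{Refined conjectures of the ``Birch and Swinnerton-D
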